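\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{Irreducible non-orientable surfaces from finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the finite peripheral subgroups of locally flat non-orientable surfaces in the four-sphere. In particular, the meridian of a projective plane can have order four. We also extend an obstruction of Lidman and Piccirillo, and use it to find stably irreducible surfaces, of every non-orientable genus and normal Euler number, with the same peripheral subgroup as the unknot.
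\end{abstract}
\maketitle

A surface in $S^4$ is \emph{reducible} if it has an unknotted connected summand other than a sphere. Our surfaces are closed, connected and topologically locally flat, and we write $h(S)=2-\chi(S)$. A surface $S$ is \emph{stably irreducible} if an equivalence $S\#U\cong S'\#U'$, with $U$ and $U'$ unknotted, forces $h(S')\ge h(S)$. Orientable examples go back to Livingston \cite{Liv}. Lidman and Piccirillo \cite{LP} proved that a double $S$ of a ribbon surface is stably irreducible when $H_2(\pi_1(\Sigma_2(S)))$ has rank $h(S)/2>0$, where $\Sigma_2$ denotes the branched double cover. This gave non-orientable examples with $h$ even and normal Euler number zero.

Hughes, Kim, Miller and Nahm \cite{HKMN} have since disproved the Kinoshita conjecture by constructing a smooth irreducible projective plane, and Bohm and Montague \cite{BM} have found exotic copies of it. The obstruction in \cite{HKMN} is the \emph{peripheral subgroup}, the image in $\pi_1(S^4-S)$ of the fundamental group of the boundary of a tubular neighborhood. For a projective plane this is $\Z/2$, $(\Z/2)^2$ or the quaternion group $Q_8$. It is $\Z/2$ if the plane is reducible \cite[Remark 3.7]{KS}, and it is $(\Z/2)^2$ for the example of \cite{HKMN}. Whether $Q_8$ occurs was left open there.

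\begin{question}[{Price--Roseman 1975, see \cite[Question 1.6]{HKMN}}]
Must the meridian of a locally flat projective plane in $S^4$ have order two?
\end{question}

We show that the answer is no, and that in every genus the only restriction on a finite peripheral subgroup is the one coming from $H_1(S^4-S)=\Z/2$. Fix $h\ge1$ and $e\in\{-2h,-2h+4,\dots,2h\}$. These are the possible genera and normal Euler numbers of non-orientable surfaces \cite{Mas,COP}, and we call $(h,e)$ the \emph{type}. Let $N$ be a tubular neighborhood of the unknotted surface $F$ of this type, and let $Y=\partial N$. With $\mu$ the meridian,
\[
\pi_1(Y)=\langle a_1,\dots,a_h,\mu\mid \mu a_i\mu=a_i,\ a_1^2\cdots a_h^2=\mu^{e}\rangle .
\]

\begin{theorem}
Let $\psi\colon\pi_1(Y)\to P$ be a surjection onto a finite group. There is a surface $S\subset S^4$ with tubular neighborhood $N$, for which $\pi_1(Y)\to\pi_1(S^4-S)$ has the same kernel as $\psi$, if and only if some index two subgroup of $P$ omits $\psi(\mu)$.

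In that case $\pi_1(S^4-S)$ can be taken to be finite, with perfect commutator subgroup $K$. If $h=1$, one can also arrange that $H_2(K)\cong\Z/r$ for any given odd $r\geq 1$.
\end{theorem}

The last sentence produces surfaces whose irreducibility is invisible to the peripheral subgroup. To detect them we drop the ribbon hypothesis from the theorem of \cite{LP} and allow finite coefficients.

\begin{proposition}
A surface $S\subset S^4$ is stably irreducible if either
\begin{enumerate}
\item[(a)] for some field $\F$, all intersection numbers of spherical classes in $H_2(\Sigma_2(S);\Z)$ vanish in $\F$, or
\item[(b)] the image of $\pi_1(S)\to\pi_1(\Sigma_2(S))$ cannot be generated by fewer than $h(S)$ elements.
\end{enumerate}
\end{proposition}

The hypotheses of \cite{LP} imply (a) with $\F=\Q$, and our proof of (a) is their argument. Part (b) is a stable form of the peripheral obstruction of \cite{KS,HKMN}.

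\begin{corollary}
There is a projective plane in $S^4$ whose meridian has order four. Moreover, for every type $(h,e)$ there are
\begin{enumerate}
\item infinitely many stably irreducible surfaces whose peripheral subgroup has order two, and
\item a stably irreducible surface whose complement has finite fundamental group.
\end{enumerate}
\end{corollary}

In particular, the locally flat Kinoshita conjecture fails even among projective planes with peripheral subgroup $\Z/2$. The construction uses Freedman's disk embedding theorem, and we do not know whether these surfaces can be smoothed. We therefore do not settle the smooth or PL version of the Question.

The method is to build a 4-manifold with boundary $Y$ and a large finite fundamental group, and then to split off copies of $S^2\times S^2$ until a surface exterior remains. Cancellation of hyperbolic forms over finite group rings was applied to 4-manifolds by Hambleton and Kreck \cite{HK}, who keep a hyperbolic summand in reserve. We have none to spare, and use instead the large degrees of the representations of our groups. That homology with twisted coefficients constrains the Euler characteristic is an idea of Hausmann and Weinberger \cite{HW}; see also \cite{AH}.

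We begin by deducing the Corollary, and then prove the Proposition. The proof of the Theorem follows, in four lemmas. We end with some remarks on the examples.

\begin{proof}[Proof of the Corollary]
When $h=1$ we have $\pi_1(Y)=Q_8$, and the first claim is the Theorem with $\psi$ the identity.

For (1), take $h=1$, $P=\Z/2$ and $r$ an odd prime, and call the resulting projective plane $R$. Since $\mu^2=1$, we have $\pi_1(\Sigma_2(R))=K$. As $K$ is perfect and $\chi(\Sigma_2(R))=3$, we get $H_2(\Sigma_2(R))=\Z$. Every type is realized by a connected sum $S$ of copies of $R$ and its mirror image, and the peripheral subgroup of $S$ is still $\langle\mu\rangle=\Z/2$. By Hopf's exact sequence, the spherical classes of $\Sigma_2(S)$ form the kernel of a surjection
\[
\Z^h=H_2(\Sigma_2(S))\longrightarrow H_2(K*\dots*K)=(\Z/r)^h .
\]
They are therefore divisible by $r$, and (a) applies with $\F=\F_r$. The group on the right distinguishes the different values of $r$.

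For (2), take $P=H_1(Y;\Z/2)=(\Z/2)^{h+1}$. Again $\pi_1(\Sigma_2(S))=K$. The image of $\pi_1(S)$ is $P\cap K\cong(\Z/2)^h$, so (b) applies.
\end{proof}

\begin{proof}[Proof of the Proposition]
Suppose that $S\#U\cong S'\#U'$, so that $h(S)+h(U)=h(S')+h(U')$. We have $\Sigma_2(S\#U)=\Sigma_2(S)\#\Sigma_2(U)$, and the second summand is simply connected with a unimodular form of rank $h(U)$. Under (a), the intersection form on the spherical classes of $\Sigma_2(S\#U)$ thus has rank $h(U)$ over $\F$. The other decomposition shows that this rank is at least $h(U')$, so $h(S')\ge h(S)$. For (b), note that adding an unknotted summand changes neither $\pi_1(\Sigma_2(S))$ nor the image of $\pi_1(S)$ in it. That image is therefore generated by $h(S')$ elements.
\end{proof}

We turn to the Theorem, starting with the algebra. Let $G$ be a finite group with an index two subgroup $K$, and let $I$ be the kernel of $\Z G\to\Z[G/K]$. Let $\lambda$ be a hermitian form on a finitely generated left $\Z G$-module $L$, for the involution $\bar g=g^{-1}$. It may be singular, but we assume that it is \emph{even}: each $\lambda(x,x)$ has the form $a+\bar a$. Then the Gram matrix $\Gamma$ of a finite generating set can be written as $\Psi+\Psi^*$.

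For a matrix representation $\alpha$ of $G$, whose degree we always denote by $d$, let $\rk_\alpha$ be the rank of $\alpha(\Gamma)$. We take complex representations to be unitary, and then write $b^\pm_\alpha$ for the numbers of positive and negative eigenvalues of $\alpha(\Gamma)$. \emph{Irreducible} means irreducible over $\CC$ or over $\ol\F_\ell$ for some prime $\ell$. Using $k\times k$ blocks, put $\Psi_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let $\HH_k=\Psi_0+\Psi_0^*$ be the hyperbolic form of rank $2k$.

\begin{lemma}\label{lem:algebra}
Let $k\ge1$, and suppose that
\begin{enumerate}
\item[(i)] some $x\in L^{2k}$ has Gram matrix congruent to $\HH_k$ modulo $I$;
\item[(ii)] $\rk_\alpha\ge 2kd+3$ for every irreducible $\alpha$ which is nontrivial on $K$;
\item[(iii)] $b^+_\alpha,b^-_\alpha\ge kd$ for every such $\alpha$ over $\CC$.
\end{enumerate}
Then some element of $L^{2k}$ has Gram matrix $\HH_k$.
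\end{lemma}

We will use three facts about a simply connected semisimple algebraic group $\mathbf G$ over $\Q$. First, a homogeneous space of $\mathbf G$ with connected semisimple geometric stabilizers has a rational point if it has points over $\R$ and over every $\Q_\ell$ (the Hasse principle, \cite[\S7]{Bor}). Second, $H^1(\Q_\ell,\mathbf G)$ is trivial (Kneser's theorem, \cite[Theorem 6.4]{PR}). Third, if every $\Q$-simple factor is noncompact over $\R$, then $\mathbf G(\Q)$ is dense in the group of finite adelic points (strong approximation, \cite[Theorem 7.12]{PR}).

\begin{proof}
After dividing by the radical of $\lambda$, we may assume that $L$ is a lattice in a nonsingular hermitian $\Q G$-module. We first find, for each prime $\ell$, a solution in $L_\ell=\Z_\ell\otimes L$ which is congruent to $x$ modulo $IL_\ell$. Tuples are recorded by their matrices of coefficients in the generating set, and $X_0$ denotes a matrix for $x$.

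Let $J$ be the Jacobson radical of $\Z_\ell G$ and let $I_\ell=\Z_\ell\otimes I$. The image $A$ of $I_\ell$ in the finite semisimple ring $\Z_\ell G/J$ is the product of the simple factors in which $K$ has nontrivial image. We claim that over $A$ there are matrices $X_1,C_1$ with
\[
X_1\Psi X_1^*=\Psi_0+C_1-C_1^* .
\]
In other words, the quadratic form defined by $\Psi$ contains $k$ hyperbolic planes. To see this, restrict to a complement of the radical of $\Gamma$ and consider the factors of $A$ separately. On a factor $M_d(\F)$ preserved by the involution, hermitian Morita equivalence \cite[I.9]{Knus} turns the form into a nonsingular quadratic, symplectic or hermitian space of dimension $\rk_\alpha$ over the finite field $\F$, and turns $k$ hyperbolic planes into $kd$ of them. An anisotropic space of this kind has dimension at most two, so (ii) suffices. On a pair of factors exchanged by the involution, nonsingular forms are classified by $\rk_\alpha$, and (ii) suffices again.

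Choose $X$ over $\Z_\ell G$ which is congruent to $X_0$ modulo $I_\ell$ and maps to $X_1$. Put $D=X\Psi X^*-\Psi_0$, so that
\begin{equation}\label{eq:error}
X\Gamma X^*=\HH_k+D+D^* .
\end{equation}
Changing $D$ by a matrix $C-C^*$ preserves \eqref{eq:error}. By (i), $D$ is antisymmetric over the torsion-free ring $\Z_\ell[G/K]$, so one such change puts its entries in $I_\ell$. Its image over $A$ is still of the form $C-C^*$. Lifting this $C$ to $I_\ell$, a second change puts the entries of $D$ in $\mathfrak a=I_\ell\cap J$. Now if \eqref{eq:error} holds with $D$ over $\mathfrak a^j$, set $C=-D\HH_k$. Then \eqref{eq:error} holds for $(1+C)X$ with $D$ replaced by
\[
C\Psi_0C^*+CD+DC^*+CDC^*,
\]
which has entries in $\mathfrak a^{2j}$. A power of $J$ lies in $\ell\Z_\ell G$, so the iteration converges to the required $\ell$-adic solution.

Next write $\Q G=\Q[G/K]\times\mathcal B$, and correspondingly $\Q\otimes L=V_0\oplus V$. Let $x_0$ be the component of $x$ in $V_0^{2k}$. Let $\mathcal X$ be the $\Q$-variety of $2k$-tuples in $V$ with Gram matrix $\HH_k$ over $\mathcal B$. We have shown that each of the open sets
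\[
\Omega_\ell=\{y\in\mathcal X(\Q_\ell) : (x_0,y)\in L_\ell^{2k}\}
\]
is nonempty, and it remains to find a rational point lying in all of them. There is also a real point. Indeed, a nonsingular hermitian $\R G$-module is determined by its positive and negative definite parts as representations, and by (iii) both parts of $\R\otimes V$ contain $(\R\otimes\mathcal B)^k$.

Over $\CC$, the isometry group of $V$ has a factor $O_t$ or $Sp_t$ for each self-dual $\alpha$, and a factor $GL_t$ for each remaining dual pair, where $t=\rk_\alpha$ is the multiplicity of $\alpha$ in $V$. Let $\mathbf G$ be the simply connected cover of the derived group of its identity component. By Witt's theorem $\mathcal X$ is a homogeneous space of $\mathbf G$, and over $\CC$ it is a product of spaces
\[
Spin_t/Spin_{t-2kd},\qquad Sp_t/Sp_{t-2kd},\qquad SL_t/SL_{t-2kd}.
\]
Since $t-2kd\ge3$, the stabilizers are connected, semisimple and simply connected. The Hasse principle gives $y\in\mathcal X(\Q)$. Kneser's theorem, applied to the stabilizer of $y$, shows that $\mathbf G(\Q_\ell)$ is transitive on $\mathcal X(\Q_\ell)$. Every factor of $\mathbf G$ is noncompact over $\R$, because $V$ contains a hyperbolic plane over $\mathcal B$. Finally, $\mathbf G(\Z_\ell)y\subset\Omega_\ell$ for all but finitely many $\ell$. So strong approximation gives $g\in\mathbf G(\Q)$ with $gy\in\Omega_\ell$ for every $\ell$. The tuple $(x_0,gy)$ lies in $L^{2k}$ and has Gram matrix $\HH_k$.
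\end{proof}

Next we estimate these invariants for the intersection form of a 4-manifold bounded by $Y$. Write $b_i(\,\cdot\,;\alpha)$ and $b^i(\,\cdot\,;\alpha)$ for the dimensions of twisted homology and cohomology, and $\alpha^*$ for the dual representation. We keep the name $\mu$ for the image of the meridian in $G$, and put
\[
\delta=\rk(1-\alpha(\mu)).
\]

\begin{lemma}\label{lem:ranks}
Let $W$ be a compact connected oriented smooth $4$-manifold with boundary $Y$, finite fundamental group $G$, signature zero and $\chi(W)=h+2k$. For every nontrivial irreducible $\alpha$, the intersection form on $\pi_2(W)$ satisfies
\[
\rk_\alpha\ \ge\ 2kd+h\delta-b_2(G;\alpha)-b_2(G;\alpha^*).
\]
If $\alpha$ is complex, then also $b^+_\alpha,b^-_\alpha\ge kd$.
\end{lemma}

\begin{proof}
The groups $H_0(W;\alpha)$, $H_4(W;\alpha)$ and $H_4(W,Y;\alpha)$ vanish. Hence $b_3(W;\alpha)\ge b_3(Y;\alpha)=b^0(Y;\alpha)$, and so $b_2(W;\alpha)\ge(h+2k)d+b^0(Y;\alpha)$. The kernel of the intersection pairing of $H_2(W;\alpha)$ with $H_2(W;\alpha^*)$ is the image of $H_2(Y;\alpha)\cong H^1(Y;\alpha)$. The pairing therefore has rank at least $2kd+c(\alpha)$, where
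\[
c(\alpha)=hd+b^0(Y;\alpha)-b^1(Y;\alpha)=(h+1)d-\dim Z^1(\pi_1(Y);\alpha).
\]
A cocycle $f$ satisfies $(1-\mu)f(a_i)=(1+\mu a_i)f(\mu)$. Thus $\dim Z^1\le d+h(d-\delta)$, that is, $c(\alpha)\ge h\delta$. By Hopf's sequence with coefficients, the classes coming from $\pi_2(W)$ span subspaces of codimensions $b_2(G;\alpha)$ and $b_2(G;\alpha^*)$. The pairing between these subspaces has rank $\rk_\alpha$, which proves the first claim.

Now let $\alpha$ be complex, so that $b^+_\alpha+b^-_\alpha\ge2kd+c(\alpha)$. It is enough to prove that $|b^+_\alpha-b^-_\alpha|\le c(\alpha)$. Let $\omega$ be the character of $\pi_1(Y)$ with $\omega(a_i)=-1$ and $\omega(\mu)=1$. Let $m$ be its multiplicity in the restriction of $\alpha$ if $e\ne0$, and put $m=0$ if $e=0$. When $e\ne0$, the last relation of $\pi_1(Y)$ forces an $\omega$-cocycle to vanish on $\mu$, so $c(\omega)\ge1$. Since $c$ is additive on representations of $\pi_1(Y)$,
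\begin{equation}\label{eq:c}
c(\alpha)\ge h\delta+m .
\end{equation}

For an oriented 4-manifold with a $G$-action, let $\sigma_\alpha$ be the multiplicity of $\alpha$ in the positive part of $H_2$ minus that in the negative part. Then $b^+_\alpha-b^-_\alpha=\sigma_\alpha(\widetilde W)$. The universal cover $\widetilde W$ extends to a $G$-cover $Z=\widetilde W\cup\widehat N$ of $W\cup N$ branched along $F$. Let $\nu$ be the order of $\mu$ in $G$. Each component $C$ of the preimage of $F$ is fixed by a conjugate of $\mu$ which rotates its normal planes through $2\pi/\nu$, and the powers of these elements account for all fixed points. The normal Euler numbers $e(C)$ add up to $|G|e/\nu^2$.

The $G$-signature theorem \cite{AS,Gor} says that an element $g\neq1$ with no isolated fixed points has $\sign(g)=\sum e(C)\csc^2(\vartheta_C/2)$, summed over its fixed surfaces with rotation angles $\vartheta_C$. Also $\sum_{g\in G}\sign(g)=|G|\,\sigma(W\cup N)=0$. Therefore
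\[
\sigma_\alpha(Z)=\frac1{|G|}\sum_{g\ne1}\bigl(\operatorname{tr}\alpha(g^{-1})-d\bigr)\sign(g)
=\frac e{\nu^2}\sum_{j=1}^{\nu-1}\frac{\operatorname{tr}\alpha(\mu^{-j})-d}{\sin^2(\pi j/\nu)} .
\]
For $0\le a<\nu$, Parseval's identity gives $\sum_{j=1}^{\nu-1}\sin^2(\pi aj/\nu)/\sin^2(\pi j/\nu)=a(\nu-a)$. So an eigenvalue $\exp(2\pi i a/\nu)$ of $\alpha(\mu)$ contributes $-2ea(\nu-a)/\nu^2$, and
\[
|\sigma_\alpha(Z)|\le\tfrac12|e|\,\delta\le h\delta .
\]
The representation $H_2(\widehat N;\CC)$ is zero if the surfaces $C$ are non-orientable. Otherwise it is induced from the character $\omega$ of the image of $\pi_1(Y)$, and its intersection form vanishes if $e=0$. In all cases $|\sigma_\alpha(\widehat N)|\le m$. Novikov additivity and \eqref{eq:c} now give $|\sigma_\alpha(\widetilde W)|\le c(\alpha)$.
\end{proof}

To combine the two lemmas we need groups whose twisted second homology is small compared with $\delta$. Bounds of the form $b_2\le\text{const}\cdot d$ for quasisimple groups are proved in \cite{GKKL}. We need a very small constant, but only for one family. Let $n=2m$, let $p\geq7$ be prime, let $K$ be the quotient of $SL_n(p)$ by a central subgroup, and let
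\[
G=K\rtimes\langle\theta\rangle,
\]
where $\theta$ has order two and acts by inverse transpose. Suppose that $\mu=g\theta$, where $g$ is block diagonal with two $m\times m$ blocks.

\begin{lemma}\label{lem:groups}
Suppose that $m$ is sufficiently large, and that $p$ is sufficiently large in terms of $m$. Then $\mu$ normally generates $G$, and every irreducible $\alpha$ which is nontrivial on $K$ satisfies
\[
\delta\ge b_2(G;\alpha)+b_2(G;\alpha^*)+3 .
\]
\end{lemma}

\begin{proof}
Let $M$ be the module underlying $\alpha$, and note that $M^K=0$. We will show that
\[
d\ge n-2,\qquad \delta\ge d/152,\qquad b_2(G;\alpha)\le d/1000 .
\]
These imply the inequality once $n\ge1002$. For the first, the kernel of $SL_n(p)$ acting on $M$ is central, and $SL_n(p)$ has subgroups $(\Z/2)^{n-2}$ and $(\Z/p)^{n-1}$ which meet the center trivially. One of them has order prime to the characteristic, so acts faithfully by diagonal matrices.

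For the second, $\rk(1-\alpha(\,\cdot\,))$ is subadditive and invariant under conjugation and inversion. In block notation, let
\[
t=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad x^+(A)=\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad x^-(A)=\begin{pmatrix}1&0\\A&1\end{pmatrix}.
\]
With $[x,y]=xyx^{-1}y^{-1}$, we have $[\mu,t]=t^{-2}$ and $[t^{-2},x^\pm(A)]=x^\pm((16^{\mp1}-1)A)$. So every $x^\pm(A)$ is a product of four conjugates of $\mu^{\pm1}$. These matrices generate $SL_n(p)$, so $\mu$ normally generates $G$. For invertible $A$ and $B$, put $s(A)=x^+(A)x^-(-A^{-1})x^+(A)$ and $D(A)=s(A)s(-1)=\diag(A,A^{-1})$. Then
\[
\diag([A,B],1)=D(A)D(B)D((BA)^{-1})
\]
is a product of $18$ matrices $x^\pm$. The group $SL_m(p)$ is generated by an elementary matrix $A_1$ and a signed cyclic permutation matrix $A_2$, and each of its elements is a commutator in $GL_m(p)$ \cite{Tho}. Since $SL_m(p)$ spans the $m\times m$ matrices, $K$ is generated by $\diag(A_1,1)$, $\diag(A_2,1)$ and $x^\pm(1)$. These have no common nonzero fixed vector, so $d\le(18+18+1+1)\cdot4\delta=152\delta$.

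The third inequality is trivial in characteristic zero. For the other cases, let $x_{ab}$ be the elementary matrix with an extra $1$ in position $(a,b)$, and let $X_{ab}=\langle x_{ab}\rangle\cong\Z/p$.

\emph{Characteristic $\ell\ne p$.} Let $Q\cong\F_p^{n-1}$ be generated by the groups $X_{ab}$ in one row, or by those in one column. Its normalizer permutes its nontrivial characters transitively, so they occur in $M$ with equal multiplicities. The proportion of them which are trivial on a given $X_{ab}\subset Q$ is less than $1/p$. Hence $M^Q$ has codimension at most $d/p$ in $M^{X_{ab}}$. List all the groups $X_{ab}$, starting with $X_{1n}$, so that each later one shares a row or column with an earlier one. Each new group lowers the dimension of the common fixed space by at most $d/p$, and the last common fixed space is $M^K=0$. Thus $\dim M^{X_{1n}}\le n^2d/p$.

The group $K$ acts on the complex of flags of proper nonzero subspaces of $\F_p^n$. This complex is $(n-3)$-connected by the Solomon--Tits theorem, and has fewer than $2^n$ orbits of simplices. By the equivariant homology spectral sequence \cite[VII.7]{Bro}, for $j\le2$,
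\[
b_j(K;M)\le\sum_\sigma b_{j-\dim\sigma}(K_\sigma;M),
\]
where $\sigma$ runs over the standard flags. Each stabilizer $K_\sigma$ has a normal $p$-subgroup $O$ containing $X_{1n}$, and $H_i(K_\sigma;M)=H_i(K_\sigma;M^O)$. Let $\Pi$ be a Sylow $\ell$-subgroup of $K_\sigma$. As a $\Pi$-module, $M^O$ has only trivial composition factors, so transfer gives
\[
b_i(K_\sigma;M)\le b_i(\Pi;\F_\ell)\dim M^O .
\]
Finite $\ell$-subgroups of $GL_n(\ol\F_p)$ are monomial. So $\Pi$ has an abelian normal subgroup with at most $n$ generators and index at most $n!$, and $b_i(\Pi;\F_\ell)$ is bounded in terms of $n$ alone for $i\le2$. It follows that
\[
b_2(G;M)\le b_0(K;M)+b_1(K;M)+b_2(K;M)\le c_n\,d/p
\]
for a constant $c_n$ independent of $\ell$ and $p$. We take $p\ge1000c_n$.

\emph{Characteristic $p$.} Let $B=UT\subset SL_n(p)$ be the upper triangular group, with $U$ unipotent and $T$ diagonal. By transfer, $b_2(G;M)\le b_2(B;M)$. We first find a small spanning set for $H_2(U;\F_p)$. The group $U$ is presented by the $x_{ab}$ with $a<b$, subject to
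\[
x_{ab}^p=1,\qquad [x_{ab},x_{bc}]=x_{ac},\qquad [x_{ab},x_{a'b'}]=1\quad(b\ne a',\ a\ne b').
\]
Relations of the first two kinds are needed only when $b=a+1$. Indeed, for $b>a+1$, conjugating $[x_{a+1,b},x_{bc}]=x_{a+1,c}$ by $x_{a,a+1}$ gives $[x_{ab}x_{a+1,b},x_{bc}]=x_{ac}x_{a+1,c}$. The left side equals $x_{a+1,c}[x_{ab},x_{bc}]$, so the second kind follows by induction on $b-a$. Then $x_{ab}^p=[x_{a,a+1}^p,x_{a+1,b}]=1$.

In the complex of the reduced presentation, the 2-cells of the second kind have linearly independent boundaries mod $p$, and the others are cycles mod $p$. So $H_2(U;\F_p)$ is spanned by the images of the groups $H_2(X_{a,a+1};\F_p)$ and by the torus classes $x_{ab}\wedge x_{a'b'}$ of commuting pairs. Such a torus class vanishes if $b'-a'\ge4$. To see this, choose $a'<j<b'$ with $j\notin\{a,b\}$. Then $x_{a'b'}=[x_{a'j},x_{jb'}]$ is a commutator in the centralizer of $x_{ab}$, on which $x_{ab}\wedge(\,\cdot\,)$ is a homomorphism. By symmetry we need only the pairs with $b-a\le3$ and $b'-a'\le3$.

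Each remaining class is a weight vector for $T$. The weight is $\epsilon_a-\epsilon_{a+1}$ or $\epsilon_a-\epsilon_b+\epsilon_{a'}-\epsilon_{b'}$, where $\epsilon_a$ is the $a$th diagonal entry. For $n\ge9$ and $p\ge7$, distinct vectors of these shapes define distinct characters of $T$. We can thus count the classes, and the orbits of their weights under permutation of the coordinates:
\[
\begin{array}{l|c|c}
&\text{number of classes}&\text{size of orbit}\\ \hline
\text{from }X_{a,a+1}&n-1&n(n-1)\\
\text{pairs with a common index}&\le6n&n\binom{n-1}2\\
\text{other pairs}&\le9n^2/2&\binom n2\binom{n-2}2
\end{array}
\]
Filter $M$ by $B$-submodules with one-dimensional quotients. A quotient of weight $\eta^{-1}$ contributes to $b_2(B;M)$ at most the multiplicity of $\eta$ in $H_2(U;\F_p)$. Weights in one orbit have equal multiplicities in $M$, so the number of such quotients is at most $d$ divided by the size of the orbit of $\eta$. The table gives $b_2(B;M)\le(1/n+O(1/n^2))\,d$, uniformly in $p$ and $M$. This is at most $d/1000$ for large $n$.
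\end{proof}

We now choose the group and the 4-manifold. Let $\psi$ be as in the Theorem, and let $w\colon\pi_1(Y)\to P\to\Z/2$ be nonzero on $\mu$. Let $r$ be odd, with $r=1$ unless $h=1$. Let $E_0$ be the exterior of the unknotted surface $F$. For each $i$, rotating the fibers of $N$ once as one goes around the $i$th crosscap gives a bundle automorphism which sends $a_i$ to $a_i\mu$ and fixes the other generators. Using these, we identify $\partial E_0$ with $Y$ so that $\pi_1(Y)\to\pi_1(E_0)=\Z/2$ is $w$.

Recall that $SL_j(q)$ has $H_1=H_2=0$ for $j\ge5$ \cite[\S\S5, 9]{Mil}. We first embed $P$ in a finite group $K_0$ such that
\begin{equation}\label{eq:K0}
H_1(K_0)=H_2(K_0)=0\quad\text{and}\quad H_3(P)\to H_3(K_0)\text{ is zero}.
\end{equation}
To do so, embed $P$ in some $SL_j(5)$ with $j\geq5$, and map this diagonally to $SL_j(5)^{|P|}\subset K_0=SL_{j|P|}(5)$. By the K\"unneth formula, the map on $H_3$ is the sum of the maps induced by the $|P|$ block inclusions. These are conjugate and $|P|$ annihilates $H_3(P)$, so \eqref{eq:K0} holds.

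Choose a faithful representation of $K_0$ by signed permutation matrices. Taking several copies, we may assume that its degree $m$ is divisible by $r^2$ and is large enough for Lemma~\ref{lem:groups}. Put $n=2m$, choose a sufficiently large prime $p\equiv1\pmod r$, let $\zeta\in\F_p^\times$ have order $r$, and set
\[
K=SL_n(p)/\langle\zeta\rangle,\qquad G=K\rtimes\langle\theta\rangle .
\]
Then $K$ is perfect and $H_2(K)=\Z/r$. The map $g\mapsto\diag(g,g)$ embeds $K_0$ in $K$, and its image commutes with $\theta$. Define
\[
\phi=(\psi,w)\colon\pi_1(Y)\to K_0\times\langle\theta\rangle\subset G .
\]
This has the same kernel as $\psi$, and $\phi(\mu)$ has the form required in Lemma~\ref{lem:groups}.

\begin{lemma}\label{lem:manifold}
There is a compact connected smooth spin $4$-manifold $W$ with boundary $Y$ and fundamental group $G$ such that the inclusion of $Y$ induces $\phi$, the signature is zero, $\chi(W)=h+2k$ for some $k\ge1$, and $\pi_2(W)$ satisfies hypothesis \textup{(i)} of Lemma~\ref{lem:algebra}.
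\end{lemma}

\begin{proof}
Give $Y$ the spin structure it inherits from $E_0\subset S^4$. Since $H_1(K_0)=H_2(K_0)=0$, the Atiyah--Hirzebruch spectral sequence shows that the projections induce an isomorphism
\[
\Omega_3^{Spin}(B(K_0\times\Z/2))\cong\Omega_3^{Spin}(B\Z/2)\oplus H_3(K_0).
\]
The first component of $(Y,\phi)$ vanishes because of $E_0$, and the second by \eqref{eq:K0}. So $Y$ bounds a connected spin manifold $W$ over $BG$. By Rokhlin's theorem for $W\cup-E_0$, its signature is divisible by $16$, and we make it zero by adding suitably oriented $K3$ surfaces. Spin surgeries in the interior make $\pi_1(W)\to G$ an isomorphism.

Let a bar denote the double cover associated with $G/K=\Z/2$, and regard its second homology as a form over $\Lambda=\Z[G/K]$. We claim that, after adding copies of $S^2\times S^2$ to $W$,
\begin{equation}\label{eq:small}
H_2(\ol W)\cong H_2(\ol E_0)\oplus\HH_k,\qquad\chi(W)=h+2k,\qquad k\geq1 .
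\end{equation}
Do spin surgery on $j$ circles which normally generate $K$, obtaining $W'$ with fundamental group $\Z/2$. Since $H_1(\ol W)=0$, the lifted belt spheres have algebraic duals in $H_2(\ol{W'})$. The form is even, so together they span a summand $\HH_j$. Its complement is isometric to $\beta^\perp/\beta=H_2(\ol W)$, where $\beta$ is the span of the belt spheres. Thus $W'$ and $W\#j(S^2\times S^2)$ have the same form over $\Lambda$ and the same Euler characteristic. By Kreck's theorem \cite[Theorem 2]{Kre}, the spin manifolds $W'$ and $E_0$ become diffeomorphic after adding copies of $S^2\times S^2$, provided that $W'\cup-E_0$ vanishes in $\Omega_4^{Spin}(B\Z/2)$. This group is $\Z$, detected by the signature. Since $\chi(E_0)=h$, the claim follows.

If $r=1$, then $H_2(K)=0$, so every class in $H_2(\ol W)$ is spherical and we are done.

Suppose that $r>1$, so $h=1$. Then $\ol E_0$ is a disk bundle over a sphere $s$ with $s\cdot s=\pm4$ and $\theta s=-s$, and its boundary is a $\Z/r$-homology sphere. Let $u\in H^2(K;\Z/r)$ classify the central extension $SL_n(p)\to K$. It induces an isomorphism $H_2(K)\to\Z/r$, and $\theta^*u=-u$. Its pullback to $\ol W$ is dual to a unique $v\in H_2(\ol W;\Z/r)$. We have $\theta v=-v$, and an integral class $x$ is spherical exactly when $v\cdot x=0$. We must move the summand $\HH_k$ into $v^\perp$.

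We first arrange that $v\cdot v=s\cdot s$ in $\Z/r$. Write $\F_p^n=\F_p^r\otimes\F_p^r\otimes\F_p^{n/r^2}$. On each of the first two factors, take the cyclic shift and $\diag(1,\zeta,\dots,\zeta^{r-1})$. These have determinant one and commutator $\zeta^{\pm1}$. The four resulting elements commute in $K$, so they define a map $T^4\to BK$. The class $u$ pulls back to $\pm(\xi_1\xi_2+\xi_3\xi_4)$, where the $\xi_i$ are the standard generators of $H^1(T^4)$, and so $u^2[T^4]=\pm2$. Summing $W$ with this $T^4$ adds two copies to $\ol W$, and changes $v\cdot v$ by $\pm4$, a unit mod $r$. We can therefore give $v\cdot v$ any value. Now restore the fundamental group and \eqref{eq:small} as before. This does not change $v\cdot v$, which is an invariant of bordism over $BG$ relative to the boundary.

Add one more $S^2\times S^2$, with hyperbolic basis $a,b$ orthogonal to $s$ and $v$, and increase $k$ by one. For $z\in H_2(\ol W)$ orthogonal to $a$ and $b$, the Eichler transformation
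\[
\tau_{a,z}(x)=x+\lambda(x,z)a-\lambda(x,a)z-\tfrac12\lambda(z,z)\lambda(x,a)a
\]
is an isometry over $\Lambda$, as is the analogous $\tau_{b,z}$. Reduce coefficients by the map $\Lambda\to\Z/r$ with $\theta\mapsto-1$. After reduction $\lambda(v,x)=2v\cdot x$, and $\lambda(v,v)=\lambda(s,s)$ is a unit. For $y\in\{s,v\}$ and $z=y/\lambda(y,y)$, we compute
\[
\tau_{b,y}\tau_{a,z}(y)=\tau_{b,y}(y+a)=a+\tfrac12\lambda(y,y)b .
\]
The result is the same for both choices of $y$. These transformations lift to $\Lambda$, so some isometry of $H_2(\ol W)$ carries $s$ to $v$ after reduction. It carries the summand $\HH_k$, which is orthogonal to $s$, into the spherical classes.
\end{proof}

\begin{proof}[Proof of the Theorem]
The condition on $\psi$ is necessary because $\mu$ generates $H_1(S^4-S)=\Z/2$. Conversely, suppose that it holds, and take $G$, $\phi$ and $W$ as above. The form on $\pi_2(W)$ is even because $W$ is spin. It satisfies hypothesis (i) of Lemma~\ref{lem:algebra} by Lemma~\ref{lem:manifold}, and hypotheses (ii) and (iii) by Lemmas~\ref{lem:ranks} and~\ref{lem:groups}. So $\pi_2(W)$ contains $2k$ classes with Gram matrix $\HH_k$. Their reduced self-intersection numbers vanish, since in an orientable manifold these are determined by $\lambda$.

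For a good fundamental group, and in particular a finite one, any such collection of classes is realized by a topological connected sum decomposition
\[
W\cong E\,\#\,k(S^2\times S^2);
\]
see \cite{FQ} and the hyperbolic embedding theorem in \cite[\S2.1]{PRT}. Here $\partial E=Y$, $\pi_1(E)=G$ and $\chi(E)=h$. The closed manifold $E\cup_YN$ is simply connected, because $\mu$ normally generates $G$, and it has Euler characteristic $h+(2-h)=2$. By Freedman's theorem \cite{FQ} it is homeomorphic to $S^4$. The zero section of $N$ is a locally flat surface with group $G$ and peripheral homomorphism $\phi$, and the commutator subgroup of $G$ is $K$.
\end{proof}

\begin{remark}
A projective plane $R$ with meridian of order four is irreducible, but it may or may not be stably irreducible. If $K_0$ is represented by ordinary permutation matrices, then $\mu^2$ is not central and so normally generates $K$. The sum of $R$ with an unknotted projective plane then has group $\Z/2$, and a Klein bottle with this group is topologically unknotted \cite{COP}.

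Alternatively, embed $Q_8\subset SL_2(5)$ diagonally in $K_0=SL_{16}(5)$. Since $SL_2(5)$ has $H_1=H_2=0$, condition \eqref{eq:K0} holds as before. Use the representation of $K_0$ induced from the sign character of $\{\pm1\}$. Then $\mu^2=-1$ in $K$, so $\pi_1(\Sigma_2(R))=K/\{\pm1\}$. The image of $\pi_1(R)$ in this group is nontrivial, and $R$ is stably irreducible by (b). Together with the Corollary, this shows that each of $\Z/2$, $(\Z/2)^2$ and $Q_8$ is the peripheral subgroup of a stably irreducible projective plane with finite group.
\end{remark}

\begin{remark}
The restriction to odd $r$ in the Theorem cannot be dropped. Let $R$ be any projective plane with $\mu^2=1$, let $E$ be its exterior, and put $\pi=\pi_1(\Sigma_2(R))=\pi_1(\ol E)$. Up to odd torsion, $H_2(\Sigma_2(R))$ is generated by a class of square $\pm1$. Since $\ol E$ is spin, every class coming from $\ol E$ is divisible by two. But $H_2(\ol E)\to H_2(\pi)$ is onto, so $H_2(\pi)$ is finite of odd order. In particular, the rational obstructions of \cite{LP} cannot detect such an $R$, which is why finite coefficients are needed. We do not know whether $H_2(\pi_1(\Sigma_2(R)))$ can be infinite when the meridian has order four.
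\end{remark}

\begin{remark}
If one asks for neither a finite group nor a small peripheral subgroup, smooth examples of every type can be obtained from \cite{HKMN}. For their projective plane $R$, the image of $\pi_1(R)$ in $\pi_1(\Sigma_2(R))$ is $\Z/2$. For a sum of $h$ copies of $R$ and its mirror image, it is the free product of $h$ copies of $\Z/2$. By (b), these sums are stably irreducible.
\end{remark}

\end{document}
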